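\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\tU}{\widetilde{\mathbf{U}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\T}{\mathrm{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}
\title{Completing Flat Equiangular Tight Frames to Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equiangular tight frame (ETF) is a sequence of equal-norm vectors whose coherence meets the Welch bound.
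It is flat if the matrix with these columns has unimodular entries, and it is Hadamard if that matrix consists of rows of a Hadamard matrix.
Fickus, Jasper, Mixon and Peterson completed every Kirkman ETF to a complex Hadamard matrix, which can be real only when the underlying design has block size $k=2$.
They also posed the conjectures that every real flat ETF is Hadamard and that every complex flat ETF is complex Hadamard.
We complete a real Kirkman ETF to a real Hadamard matrix whenever a Hadamard matrix of size $2k$ exists.
Unconditionally, for every $k\equiv2\bmod4$, we obtain infinitely many real Hadamard ETFs whose redundancy tends to $k$.
We then disprove both conjectures, giving infinitely many counterexamples to each.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Equiangular tight frames are arrangements of lines that are as far apart as possible.
Specifically, let $\F$ be $\R$ or $\C$, let $n>d$, and let $\bPhi$ be a $d\times n$ matrix over $\F$ whose columns $\{\bs\varphi_j\}_{j=1}^n$ have a common nonzero norm.
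Welch~\cite{Welch74} showed that
\begin{equation*}
\max_{j\neq j'}\frac{|\langle\bs\varphi_j,\bs\varphi_{j'}\rangle|}{\|\bs\varphi_j\|\|\bs\varphi_{j'}\|}
\geq\biggl[\frac{n-d}{d(n-1)}\biggr]^{\frac12}.
\end{equation*}
Equality holds exactly when $\bPhi\bPhi^*$ is a multiple of $\mb I$ and the off-diagonal entries of $\bPhi^*\bPhi$ have constant modulus~\cite{StrohmerH03}.
We then call $\bPhi$ an \textit{equiangular tight frame} (ETF) of \textit{redundancy} $\frac nd$.
This paper concerns the following two properties, studied by Fickus, Jasper, Mixon and Peterson~\cite{FJMP}.

\begin{definition}
A vector or matrix is \textit{flat} if all of its entries have modulus one.
A $d\times n$ ETF is \textit{(complex) Hadamard} if $n-d$ rows can be appended to it to form a (complex) Hadamard matrix.
\end{definition}

Real flat ETFs correspond to binary codes that meet the Grey--Rankin bound~\cite{JasperMF14} and to certain quasi-symmetric designs~\cite{FJMP}.
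Real Hadamard ETFs have since been studied as a class of \textit{balanced splittable Hadamard matrices}~\cite{KharaghaniS19,JedwabLS23}.

A main source of flat ETFs is the \textit{Kirkman} construction~\cite{JasperMF14}, which starts from a resolvable design with blocks of size $k$ and gives redundancy slightly above $k$.
Theorem~2 of~\cite{FJMP} states that every Kirkman ETF is complex Hadamard.
The completion given there can be real only if $k=2$, in which case the ETF and its complement have parameters $(u(2u\pm1),4u^2)$.
To our knowledge, every real Hadamard ETF with $1<d<n-1$ found so far has parameters of this form; the known results are collected in~\cite{JedwabLS23}.
Conjectures~1 and~2 of~\cite{FJMP} state that every real flat ETF is Hadamard and that every complex flat ETF is complex Hadamard.
Their authors noted that both might well be false, but we know of no earlier counterexample to either.

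Here we prove the real form of the completion theorem for larger blocks (Theorem~\ref{thm.real}), and we show that both conjectures are false (Theorem~\ref{thm.counter}).
The first result covers every real Kirkman ETF with $k<1198$, and it covers all of them if the Hadamard conjecture holds.
With no unproven hypothesis, it yields real Hadamard ETFs with $1<d<n-1$ of arbitrarily large redundancy (Corollary~\ref{cor.family}).

The next section fixes notation and lists the existence theorems that we quote.
In Section~3, we build real flat complements of Kirkman ETFs by treating several blocks at once.
In Section~4, we exploit the fact that the rows of these complements use only parts of blocks.
This allows us to alter a Steiner ETF so that it cannot be made flat, while its complement remains flat.

\section{Preliminaries}

Unless called columns, vectors are written as rows.
We write $[m]=\{1,\dotsc,m\}$, and $\bs\delta_x$ denotes a standard basis vector.
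A Hadamard matrix is real unless stated otherwise.
A \textit{Naimark complement} of an ETF $\bPhi$ is a matrix whose rows form an equal-norm orthogonal basis for the orthogonal complement of the row space of $\bPhi$.
Its Gram matrix is a linear combination of $\mb I$ and $\bPhi^*\bPhi$, so it is again an ETF.
A flat ETF is Hadamard over $\F$ exactly when it has a flat Naimark complement over $\F$.

A \textit{Steiner system} consists of $v$ vertices and $b$ blocks of $k$ vertices each, $v>k\geq2$, such that any two vertices lie in exactly one block.
Every vertex then lies in $r=\frac{v-1}{k-1}$ blocks.
A \textit{parallel class} is a set of blocks that partitions the vertices.
The system is \textit{resolvable} if its blocks can be partitioned into parallel classes.
Throughout, $k$ divides $v$, and
\begin{equation*}
w=\tfrac vk,\qquad n=v(r+1).
\end{equation*}

We use the following form of the factorization in Theorem~1 of~\cite{FJMP}.
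Each vertex $p$ has $r+1$ \textit{slots}: a slot $(p,B)$ for each block $B\ni p$, and a \textit{spare} slot $(p,*)$.
Let $\mb U$ be the $b\times n$ matrix whose row $B$ is the indicator of the $k$ slots $(p,B)$, so that $\mb U\mb U^\T=k\mb I$.
If $\mb K$ is block diagonal, with a possibly-complex Hadamard matrix of size $r+1$ for each vertex, then $\mb U\mb K$ is a \textit{Steiner ETF}~\cite{FickusMT12}.

\begin{definition}
A \textit{tile} is a $\{0,\pm1\}$-valued vector, indexed by the slots, whose support consists of $k$ slots at $k$ distinct vertices.
These vertices form its \textit{shadow}.
A \textit{tiling} is a $w\times n$ matrix whose rows are tiles with disjoint shadows.
A \textit{tiled basis} is a collection of tilings whose rows together form an orthogonal basis for the orthogonal complement of the row space of $\mb U$.
\end{definition}

Let $\mb E$ be a possibly-complex Hadamard matrix of size $w$.
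If $\mb T$ is a tiling, then every row of $\mb E\mb T$ has exactly one nonzero entry at each vertex, and that entry is unimodular.
For a resolvable system, the rows of $\mb U$ form $r$ tilings.
Multiplying each by $\mb E$ turns the Steiner ETF $\mb U\mb K$ into a flat ETF with the same row space, called a \textit{Kirkman ETF}~\cite{JasperMF14}.
We call it \textit{real} when $\mb E$ and $\mb K$ are real.
The same operation produces complements.

\begin{lemma}
\label{lem.complement}
Given a tiled basis, form $\tU$ by stacking the matrices $\mb E\mb T$ over its tilings $\mb T$.
If $\mb K$ is any $n\times n$ matrix such that $\mb K\mb K^*=(r+1)\mb I$ and $\mb U\mb K$ is an ETF, then $\tU\mb K$ is a Naimark complement of $\mb U\mb K$.
\end{lemma}

\begin{proof}
The matrix $\tU$ has $n-b$ rows and satisfies $\tU\tU^*=v\mb I$ and $\tU\mb U^*=\mb 0$.
Hence $(\tU\mb K)(\tU\mb K)^*=n\mb I$ and $(\tU\mb K)(\mb U\mb K)^*=\mb 0$.
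\end{proof}

We rely on three known existence theorems.
For a graph $G$, a \textit{$G$-factor} of $K_v$ is a set of vertex-disjoint copies of $G$ that covers every vertex.
\begin{itemize}
\item[(E1)]
Let $G$ be a simple $\Delta$-regular graph on $g$ vertices, $\Delta\geq1$.
For all sufficiently large $v$ with $g\mid v$ and $\Delta\mid v-1$, the edges of $K_v$ can be partitioned into $G$-factors.
This is the regular case of a theorem of Dukes and Ling~\cite{DukesL07}.
The case $G=K_k$ is due to Ray-Chaudhuri and Wilson~\cite{RayW73}.
\item[(E2)]
There is a constant $c_0$ such that a Hadamard matrix of size $2^et$ exists whenever $t$ is odd and $e\geq\frac25\log_2t+c_0$; see~\cite{CraigenHK97} and Chapter~V.1 of~\cite{Handbook}.
Consequently, for fixed $C$ and all large $e$, every positive multiple of $2^e$ that is at most $C2^{3e}$ is the size of a Hadamard matrix.
\item[(E3)]
For a fixed positive integer $M$ and all large $e$, every invertible residue class modulo $2^eM$ contains a prime that is at most $(2^eM)^3$.
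Such bounds go back to Gallagher and Iwaniec~\cite{Iwaniec74}.
This one is the case $\theta=\frac13$ of the main theorem of~\cite{BakerZ16}.
\end{itemize}

\section{Real Naimark complements of Kirkman equiangular tight frames}

For a real Kirkman ETF, $w$ is even and $r\equiv3\bmod4$.
Since $kw=r(k-1)+1\equiv2-k\bmod4$, we find first that $k$ is even and then that $k\equiv2\bmod4$.
The complement in~\cite{FJMP} places a Hadamard matrix of size $k$ on the slots of each block, and so it cannot be real when $k>2$.
We instead place a single weighing matrix on the slots of several disjoint blocks.

\begin{definition}
A \textit{$(k,c)$-splitter} is an orthogonal basis for $\R^{kc}$ consisting of $\{0,\pm1\}$-valued vectors with $k$ nonzero entries each, arranged in $k$ \textit{classes} of $c$ vectors with disjoint supports.
\end{definition}

For example, suppose $k-1$ is an odd prime, and let $\chi$ be the Legendre symbol modulo $k-1$.
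For $j\in\Z_{k-1}$, define vectors indexed by $\{\infty\}\cup\Z_{k-1}$ by
\begin{equation*}
\bs\alpha_j=\bs\delta_\infty-\bs\delta_j,
\qquad
\bs\beta_j=\sum_{x\in\Z_{k-1}}\chi(x-j)\bs\delta_x.
\end{equation*}
These two vectors each sum to zero, and they have complementary supports.
As in Paley's construction, $\langle\bs\alpha_j,\bs\alpha_{j'}\rangle=1$ and $\langle\bs\beta_j,\bs\beta_{j'}\rangle=-1$ for $j\neq j'$, while $\langle\bs\alpha_j,\bs\beta_{j'}\rangle=-\chi(j-j')$ for all $j,j'$.
Thus the classes
\begin{equation}
\label{eq.splitter}
\{\mb 1\oplus\mb 0,\ \mb 0\oplus\mb 1\},
\qquad
\{\bs\alpha_j\oplus\bs\beta_j,\ \bs\beta_j\oplus(-\chi(-1)\bs\alpha_j)\},\quad j\in\Z_{k-1},
\end{equation}
form a $(k,2)$-splitter.
The next lemma gives two more sources of splitters.
The first is the device behind Agaian's product of Hadamard matrices~\cite{Agaian85}.
The second is a simple variant of Craigen's circulant signed group Hadamard matrices~\cite{Craigen95}.

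\begin{lemma}
\label{lem.splitters}
If a Hadamard matrix of size $2k$ exists, then a $(k,2)$-splitter exists.
If $k\equiv2\bmod4$, then a $(k,2^{k/2+1})$-splitter exists.
\end{lemma}

\begin{proof}
For the first claim, pair the rows of the Hadamard matrix and replace each pair $\{\mb h,\mb h'\}$ with the class $\{\frac12(\mb h+\mb h'),\frac12(\mb h-\mb h')\}$.

For the second, let $t=\frac k2$, which is odd, and let
\begin{equation*}
\mb X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\mb Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\mb R=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\end{equation*}
The matrices $\mb Z^{\otimes(i-1)}\otimes\mb X\otimes\mb I_2^{\otimes(t-i)}$, $i\in[t]$, are symmetric signed permutation matrices that pairwise anticommute.
Index them as $\mb A_j$ by the even $j\in\Z_k$, and put $\mb A_{1-j}=\mb A_j$.
Let $\mb R_j$ be $\mb I_2$ for even $j$ and $\mb R$ for odd $j$, and let $\mb W_j=\mb A_j\otimes\mb R_j$.

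Fix a nonzero $s\in\Z_k$ and consider $\sum_j\mb W_j\mb W_{j+s}^\T$.
The matrices $\mb R_j$ and their transposes commute, and $\mb R_{1-j}=\mb R\mb R_j^\T$.
So the terms with indices $j$ and $1-s-j$ are
\begin{equation*}
\mb A_j\mb A_{j+s}\otimes\mb R_j\mb R_{j+s}^\T,
\qquad
\mb A_{j+s}\mb A_j\otimes\mb R_j\mb R_{j+s}^\T.
\end{equation*}
These cancel unless $2j=1-s$.
That equation has either no solutions or two solutions $j$ and $j+t$.
In the latter case the solutions have opposite parity, and they contribute $\mb I\otimes(\mb R^\T+\mb R)=\mb 0$.
Thus the block circulant matrix $[\mb W_{j-i}]_{i,j\in\Z_k}$ has orthogonal rows.
Its blocks are signed permutation matrices, so its $k$ block rows are the classes of a splitter.
\end{proof}

\begin{lemma}
\label{lem.class}
Take a Steiner system, and suppose a $(k,c)$-splitter exists with $c\mid w$.
Then the vectors supported on the spare slots have an orthogonal basis made of $k$ tilings.
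For any parallel class, the vectors that are supported on its slots and orthogonal to the rows of $\mb U$ have an orthogonal basis made of $k-1$ tilings.
\end{lemma}

\begin{proof}
A direct sum of $\frac wc$ copies of the splitter is a $(k,w)$-splitter.
In both cases we are given $v$ slots, one at each vertex.
Identifying them with the coordinates of this splitter turns each class into a tiling.
For a parallel class, first permute and negate coordinates so that one class of the splitter consists of the corresponding rows of $\mb U$, and then discard that class.
\end{proof}

\begin{theorem}
\label{thm.real}
Let $\bs\Psi$ be a real Kirkman ETF arising from a resolvable Steiner system with $v$ vertices and block size $k$.
Suppose that a Hadamard matrix of size $2k$ exists, or that $2^{k/2+1}$ divides $\frac vk$.
Then $\bs\Psi$ has a real flat Naimark complement, and so it consists of $b$ rows of a real Hadamard matrix of size $v(r+1)$.
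\end{theorem}

\begin{proof}
Recall that $w$ is even and $k\equiv2\bmod4$.
Under either hypothesis, Lemma~\ref{lem.splitters} gives a $(k,c)$-splitter with $c\mid w$.
Applying Lemma~\ref{lem.class} to the spare slots and to each of the $r$ parallel classes gives a tiled basis.
Let $\mb E$ and $\mb K$ be the real matrices that define $\bs\Psi$.
By Lemma~\ref{lem.complement}, $\tU\mb K$ is a Naimark complement of $\mb U\mb K$, and hence of $\bs\Psi$.
At each vertex, any row of $\tU\mb K$ equals a row of that vertex's Hadamard matrix up to sign.
Thus $\tU\mb K$ is real and flat.
\end{proof}

Hadamard matrices are now known for every multiple of $4$ below $2396$~\cite{EganKLO26}, so the first hypothesis holds whenever $k<1198$.
The second hypothesis lets us reach every block size that a real Kirkman ETF can have.

\begin{corollary}
\label{cor.family}
For every positive integer $k\equiv2\bmod4$, there are infinitely many $r$ for which a real Hadamard ETF exists with
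\begin{equation*}
(d,n)=(\tfrac{vr}k,\ v(r+1)),\qquad v=r(k-1)+1.
\end{equation*}
Its redundancy is $k(1+\frac1r)$.
\end{corollary}

\begin{proof}
For large $e$, (E3) gives a prime $r\leq(2^ek)^3$ with $r(k-1)\equiv-1\bmod2^ek$.
Then $r\equiv3\bmod4$, so Paley's construction gives a Hadamard matrix of size $r+1$.
The integer $w=\frac vk$ is a multiple of $2^e$ and is at most $k^32^{3e}$, so (E2) gives a Hadamard matrix of size $w$.
A resolvable Steiner system exists by (E1).
Theorem~\ref{thm.real} applies once $e>\frac k2$, and $r\to\infty$ as $e\to\infty$.
\end{proof}

For a concrete case, take $k=6$.
There are five mutually orthogonal Latin squares of each of the sizes $12$ and $13$, and hence of size $156$~\cite{Handbook}.
They give a resolvable transversal design with six groups of size $156$.
Fill each group with the lines of $\operatorname{PG}(3,5)$, which form a resolvable Steiner system on $156$ vertices; see~\cite{JasperMF14}.
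The result is a resolvable Steiner system with $v=936$ and $r=187$.
Hadamard matrices of sizes $12$, $156$ and $188$ exist, so we obtain real Hadamard ETFs with parameters
\begin{equation*}
(29172,\,175968),\qquad(146796,\,175968).
\end{equation*}
Theorem~\ref{thm.real} also applies to the $317886556\times1907416992$ real flat ETF of~\cite{FJMP}.

By Theorem~3 of~\cite{FJMP}, each complement given by Theorem~\ref{thm.real} yields a quasi-symmetric design on $D=n-b$ points.
It has $n-1$ blocks of size $\frac12(D-w)$, and its intersection numbers are $\frac14(D-3w)$ and $\frac14(D-w)$.
For $k>2$, these designs appear to be new.

\section{Flat equiangular tight frames that are not Hadamard}

A row of $\mb U$ involves all $k$ vertices of a block, whereas the tile $\bs\alpha_j\oplus\bs\beta_j$ involves only two vertices of its first block.
So tiles can have disjoint shadows even when the blocks they come from meet.
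In this section we turn this asymmetry into counterexamples.

\begin{theorem}
\label{thm.counter}
Let $(\F,k)$ be $(\R,42)$ or $(\C,12)$.
For infinitely many $r$, there is a flat ETF over $\F$ with
\begin{equation*}
n=v(r+1),\qquad d=n-\tfrac{vr}k,\qquad v=r(k-1)+1,
\end{equation*}
such that the flat vectors in $\F^n$ that are orthogonal to its rows span a space of dimension at most $n-d-3k$.
In particular, there are real flat ETFs that are not Hadamard, and complex flat ETFs that are not complex Hadamard.
\end{theorem}

The flat ETF will be $\tU\mb K$ for a matrix $\mb K$ that is not quite block diagonal.
We first build the design and then the matrix $\mb K$.
Finally, we choose the free ingredients of $\mb K$ so that $3k$ rows of $\mb U\mb K$ are orthogonal to every flat vector in its row space.
Only this last step depends on the field.

\subsection{Steiner systems that contain a trap}

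Let $k\in\{12,42\}$, so that $6\mid k$ and $k-1$ is prime.
Let
\begin{equation*}
\cN=\{(x_1,x_2,x_3)\in(\Z_{k+1}\setminus\{0\})^3: x_1+x_2+x_3=0\},
\end{equation*}
and adjoin three further points $p_1,p_2,p_3$, called \textit{poles}.
The \textit{trap} consists of these points and the $3k$ blocks
\begin{equation*}
B_{i,c}=\{p_i\}\cup\{x\in\cN:x_i=c\},\qquad i\in[3],\quad c\in\Z_{k+1}\setminus\{0\}.
\end{equation*}
Each block has $k$ points.
For $i\neq i'$, the blocks $B_{i,c}$ and $B_{i',c'}$ are disjoint if $c+c'=0$, and otherwise they share one point.
Since $k+1$ is odd, three nonzero residues cannot be pairwise opposite.
We therefore have:
\begin{itemize}
\item[(T1)] Each point of $\cN$ lies in exactly one trap block through each pole.
\item[(T2)] Among any three trap blocks, one through each pole, some two meet in $\cN$.
\end{itemize}
We call the slots $(p_i,B_{i,c})$ the \textit{trap slots}, and we let $\rho=6k^2+1$.

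\begin{proposition}
\label{prop.design}
There is a multiple $g$ of $2k$, all of whose prime factors divide $k$, with the following property.
For all sufficiently large $v$ with $g\mid v$ and $(k-1)\rho\mid v-1$, there is a Steiner system on $v$ vertices that contains a copy of the trap, together with a tiled basis in which each tiling uses trap slots at all three poles or at none.
\end{proposition}

\begin{proof}
Give each trap block $B$ a partner block $B'$ consisting of $k$ new points.
Let $\cP$ be the resulting set of points.
It carries $6k$ blocks, any two of which share at most one point.
Place the splitter~\eqref{eq.splitter} on the slots of each pair $(B,B')$, with the pole at position $\infty$ of the first summand, and discard its first class.
The remaining $2(k-1)$ tiles form an orthogonal basis for the vectors on these slots that sum to zero on each of $B$ and $B'$.

The tiles that involve the pole are the $\bs\alpha_j\oplus\bs\beta_j$.
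The shadow of such a tile consists of the pole, one point of $B\cap\cN$, and $k-2$ points of $B'$.
By (T1), for each $i\in[3]$ and $x\in\cN$ there is exactly one tile $\mb t_{i,x}$ whose shadow contains $p_i$ and $x$.
Let $\sigma$ be a cyclic permutation of all of $\cN$.
Group these tiles into the \textit{bundles}
\begin{equation*}
\{\mb t_{1,x},\ \mb t_{2,\sigma x},\ \mb t_{3,\sigma^2x}\},\qquad x\in\cN,
\end{equation*}
and let every other tile be a bundle by itself.
The shadows in a bundle $Q$ are disjoint, and their union has size $n_Q\in\{k,3k\}$.
Choose a map $\iota_Q:\cP\to\Z_{n_Q}$ that is bijective on this union, and define
\begin{equation*}
\Gamma=\Z_k\times\Z_3^{\cP}\times\prod_Q\Z_{n_Q},
\qquad
\iota:\cP\to\Gamma,\quad\iota(x)=\bigl(0,\bs\delta_x,(\iota_Q(x))_Q\bigr).
\end{equation*}
Let $g=|\Gamma|$.
It is a multiple of $2k$, and its prime factors divide $k$ because $3\mid k$.

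As blocks on $\Gamma$, take all translates of the images of the $6k$ blocks of $\cP$, along with the cosets of the factor $\Z_k$.
For $x\neq x'$, the difference $\bs\delta_x-\bs\delta_{x'}\in\Z_3^{\cP}$ is nonzero and determines $(x,x')$.
Hence any two elements of $\Gamma$ lie in at most one block.
Each element lies in $6k\cdot k+1=\rho$ blocks.
Joining two elements when they share a block thus gives a $(k-1)\rho$-regular graph $G$ on $g$ vertices.
By (E1), we can partition the edges of $K_v$ into $G$-factors.
Copying the blocks of $\Gamma$ onto each copy of $G$ gives a Steiner system.

Now copy the tiles along with the blocks.
Fix a $G$-factor, a bundle $Q$ and a residue $s\in\Z_{n_Q}$.
The image under $\iota$ of the union of the shadows of $Q$ is a set of coset representatives for the subgroup $\{\gamma\in\Gamma:\gamma_Q=0\}$.
So the translates of $Q$ by all $\gamma$ with $\gamma_Q=s$, taken in all copies of $G$ in this factor, form a tiling.
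Every copied tile lies in exactly one of these tilings.
The remaining blocks are the cosets of $\Z_k$, and they form one parallel class in each $G$-factor.
Since $w$ is even, Lemma~\ref{lem.class} and~\eqref{eq.splitter} provide tilings for these classes and for the spare slots.
Altogether we have a tiled basis.

Finally, designate one translate of the trap, in one copy of $G$, as the trap of the system.
A tiling that uses one of its trap slots contains one of its tiles $\mb t_{i,x}$, and therefore contains that tile's entire bundle.
\end{proof}

\subsection{A switched Steiner ETF}

Fix a system and a tiled basis from Proposition~\ref{prop.design}.
Call a vertex \textit{ordinary} if it is not one of the three poles.
Since $v$ is even, $r$ is odd, and we write $r+1=2m$.
Label the slots at each vertex bijectively by the pairs $(a,\epsilon)\in[m]\times\{+,-\}$ so that:
\begin{itemize}
\item[(L1)] every spare slot has label $(m,-)$;
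\item[(L2)] at each pole, the trap slots are those with $a\leq\frac k2$;
\item[(L3)] every block through a pole has label $(m,+)$ at some ordinary vertex.
\end{itemize}
Here (L3) is possible by Hall's theorem, since each block through a pole contains at least $k-3\geq3$ ordinary vertices, while each ordinary vertex lies in at most three such blocks.
Let $B(p,a,\epsilon)$ be the block, or the symbol $*$, that has label $(a,\epsilon)$ at $p$.

We divide the $n$ columns of our matrices into $2v$ \textit{groups} of size $m$, with two groups $p^+$ and $p^-$ for each vertex $p$.
For each group $\pi$, choose a possibly-complex Hadamard matrix $\mb H_\pi$ of size $m$, and let $\mb H$ be the block diagonal matrix they form.
For each slot, choose a unimodular scalar $\theta_{p,a,\epsilon}$.
Let $\tau_a$ be the cycle $p_1\mapsto p_2\mapsto p_3\mapsto p_1$ on the vertices if $a\leq\frac k2$, and the identity otherwise.
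Let $\mb L$ be the $n\times n$ matrix whose row $(p,a,\epsilon)$ is
\begin{equation*}
\theta_{p,a,\epsilon}\bigl(\bs\delta_{p^+,a}+\epsilon\,\bs\delta_{(\tau_ap)^-,a}\bigr),
\end{equation*}
and put
\begin{equation*}
\mb K=\mb L\mb H,\qquad\mb N=\mb U\mb L,\qquad\bPhi=\mb U\mb K=\mb N\mb H.
\end{equation*}
If every $\tau_a$ were the identity, $\bPhi$ would be a Steiner ETF.
The switch made by $\tau_a$ is in the spirit of the switching of Hadamard matrices~\cite{Orrick08}.
It was suggested by the freedom to regroup the vectors of the initial ETF in the construction of~\cite{FickusJ19}.

\begin{lemma}
\label{lem.switched}
For all choices of $\mb H_\pi$ and $\theta_{p,a,\epsilon}$, the matrix $\bPhi$ is an ETF, and $\tU\mb K$ is a flat Naimark complement of it.
\end{lemma}

\begin{proof}
Since $\mb L\mb L^*=2\mb I$, we have $\mb K\mb K^*=2m\mb I$ and $\bPhi\bPhi^*=2mk\mb I$.
With the convention $\bs\delta_*=\mb 0$, the columns of $\mb N$ are
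\begin{equation*}
\bs\nu_{p,a}^\pm=\theta_{p,a,+}\bs\delta_{B(p,a,+)}^\T\pm\theta_{p,a,-}\bs\delta_{B(p,a,-)}^\T.
\end{equation*}
Here $\bs\nu^+_{p,a}$ is column $a$ of group $p^+$, and $\bs\nu^-_{p,a}$ is column $a$ of group $(\tau_ap)^-$.
Let $\mb N_\pi$ consist of the columns in group $\pi$.
We claim that $\mb N_\pi^*\mb N_\pi=\operatorname{diag}(2,\dotsc,2,1)$, and that for $\pi\neq\pi'$ the matrix $\mb N_\pi^*\mb N_{\pi'}$ has exactly one nonzero entry, which is unimodular.

Suppose first that every $\tau_a$ is the identity.
The supports of the columns in group $p^\pm$ then partition the blocks through $p$.
This gives the first assertion.
It also gives the second for groups at distinct vertices, since two vertices share exactly one block.
For the groups $p^+$ and $p^-$, note that $\langle\bs\nu^+_{p,a},\bs\nu^-_{p,a'}\rangle$ is $1$ when $a=a'=m$ and is $0$ otherwise.

The switch cyclically permutes the three sets of columns $\{\bs\nu^-_{p_i,a}\}_{a\leq k/2}$ among the groups $p_i^-$.
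A trap block contains only one pole, so each moved column is orthogonal to every other column in the six groups at the poles.
Now let $p$ be ordinary.
By (T1), the inner products between the $i$th moved set and either group at $p$ include exactly one nonzero value if $p\in\cN$, and that value is unimodular.
They all vanish if $p\notin\cN$.
This description does not depend on $i$, so the claim remains true after the switch.

The $(\pi,\pi')$ block of $\bPhi^*\bPhi$ is $\mb H_\pi^*\mb N_\pi^*\mb N_{\pi'}\mb H_{\pi'}$.
By the claim, it is flat when $\pi\neq\pi'$.
When $\pi=\pi'$, it is $2m\mb I-\mb h^*\mb h$, where $\mb h$ is the last row of $\mb H_\pi$.
Thus $\bPhi$ is an ETF, and Lemma~\ref{lem.complement} shows that $\tU\mb K$ is a Naimark complement of it.

A row $\mb u$ of $\tU$ has one unimodular entry at each vertex, and it uses trap slots at all three poles or at none.
In either case $\mb u\mb L$ has exactly one nonzero entry in each group, and that entry is unimodular.
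Hence $\mb u\mb K=(\mb u\mb L)\mb H$ is flat.
\end{proof}

We now consider flat vectors $\mb z\bPhi$ in the row space of $\bPhi$, where $\mb z$ is indexed by the blocks and $\mb z(*)=0$.
Put $\mb y_\pi=\mb z\mb N_\pi$.
The part of $\mb z\bPhi$ in group $\pi$ is $\mb y_\pi\mb H_\pi$, so flatness implies $\|\mb y_\pi\|=1$.
The parallelogram law gives
\begin{equation}
\label{eq.parallelogram}
|\mb z\bs\nu_{p,a}^+|^2+|\mb z\bs\nu_{p,a}^-|^2=2|\mb z(B(p,a,+))|^2+2|\mb z(B(p,a,-))|^2.
\end{equation}
Summing over $a$, we find that
\begin{equation}
\label{eq.unit}
\sum_{B\ni p}|\mb z(B)|^2=1\qquad\text{for every ordinary vertex }p.
\end{equation}

\begin{lemma}
\label{lem.trap}
If $\mb z\bPhi$ is flat and $|\mb z(B)|\in\{0,1\}$ for every block $B$ through a pole, then $\mb z$ vanishes on all trap blocks.
\end{lemma}

\begin{proof}
Call $B$ \textit{active} if $|\mb z(B)|=1$.
The left side of~\eqref{eq.parallelogram} is at most $2$, so $B(p_i,a,+)$ and $B(p_i,a,-)$ are never both active.
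Let $s_i$ be the number of active trap blocks through $p_i$, and let $t_i$ be the number of other active blocks through $p_i$.
With indices taken modulo $3$,
\begin{equation*}
1=\|\mb y_{p_i^+}\|^2=s_i+t_i,
\qquad
1=\|\mb y_{p_i^-}\|^2=s_{i-1}+t_i.
\end{equation*}
Thus $s_1=s_2=s_3$.
If this number were positive, (T2) would give two active blocks through one ordinary vertex, contradicting~\eqref{eq.unit}.
\end{proof}

Suppose that every flat vector over $\F$ in the row space of $\bPhi$ satisfies the hypothesis of Lemma~\ref{lem.trap}.
Then all such vectors lie in the span of $b-3k$ rows of $\bPhi$.
By Lemma~\ref{lem.switched}, $\tU\mb K$ is then the ETF required in Theorem~\ref{thm.counter}, provided its entries lie in $\F$.
It remains to arrange this for infinitely many $v$.

\subsection{The real case}

Let $k=42$, and let every $\theta_{p,a,\epsilon}$ be $1$.
Suppose $m=2(q+1)$ for a prime $q\equiv1\bmod4$, so that $\frac m4$ is odd.
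Let $\mb C$ be Paley's symmetric conference matrix of size $q+1$.
It satisfies $\mb C^2=q\mb I$, and it gives the Hadamard matrix
\begin{equation*}
\mb H_0=\begin{bmatrix}\mb C+\mb I&\mb C-\mb I\\\mb C-\mb I&-\mb C-\mb I\end{bmatrix}.
\end{equation*}
We take $\mb H_\pi=\mb S_\pi\mb H_0$, where the $\mb S_\pi$ are signed permutation matrices.
Modulo a prime, the dependencies among the rows of $\bPhi$ form a code defined by local constraints, like those of Tanner~\cite{Tanner81}.
A first moment estimate shows that this code is usually zero.

\begin{lemma}
\label{lem.random}
If $m$ is sufficiently large, the matrices $\mb S_\pi$ can be chosen so that the rows of $\bPhi$ are linearly independent modulo every odd prime $\ell$ that divides $m$.
\end{lemma}

\begin{proof}
Choose the $\mb S_\pi$ independently and uniformly at random.
Fix $\ell$, and let $\cC=\{\mb y\in\Z_\ell^m:\mb y\mb H_0=\mb 0\}$.
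Since $(\mb C+\mb I)(\mb C-\mb I)=(q-1)\mb I\equiv-2\mb I\bmod\ell$, both factors are invertible modulo $\ell$.
Hence a member of $\cC$ is determined by its first half, and also by its second half.

For $\mb y\in\Z_\ell^m$, let $\cO$ be its orbit under signed permutations, and let $f(\mb y)=|\cO\cap\cC|/|\cO|$.
This is the probability that $\mb y\mb H_\pi=\mb 0$.
Call $\{x,-x\}$ the \textit{magnitude} of $x\in\Z_\ell$, so that an orbit is specified by a multiset of magnitudes.
Suppose $\mb y$ has $s\geq1$ nonzero entries.
We bound $f(\mb y)$ in two ways.

First, fix the magnitude in every position.
This leaves $2^s$ members of $\cO$.
One of the two halves has at most $\frac s2$ nonzero entries, so at most $2^{s/2}$ of these members lie in $\cC$.
Thus $f(\mb y)^2\leq2^{-s}$.

Second, sort $\cO\cap\cC$ into types according to the multiset of magnitudes in the first half.
There are at most $2^s$ types.
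Given an ordered pair of vectors of the same type, join the first half of the first to the second half of the second.
The result lies in $\cO$ and determines the pair.
So the squares of the sizes of the types sum to at most $|\cO|$, and the Cauchy--Schwarz inequality gives $|\cO\cap\cC|^2\leq2^s|\cO|$.
Thus $f(\mb y)^2\leq2^s/|\cO|$.
Multiplying the two bounds gives
\begin{equation}
\label{eq.orbit}
f(\mb y)^4\leq|\cO|^{-1}.
\end{equation}

Next, there are at most $2^s\binom mj$ orbits whose members have $s$ nonzero entries with exactly $j$ distinct magnitudes among them.
Each such orbit has size at least
\begin{equation*}
2^s\frac{m!}{(m-j+1)!}\geq\frac{2^s}m\binom mj.
\end{equation*}
Summing over $s,j\in[m]$ gives $\sum|\cO|^{-1}\leq m^3$, where the sum is over the nonzero orbits.
Every nonzero orbit has at least $m$ members, so~\eqref{eq.orbit} implies
\begin{equation}
\label{eq.moment}
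\sum_{\mb y\in\Z_\ell^m}f(\mb y)^{32}\leq1+\sum_{\cO\neq\{\mb 0\}}|\cO|^{-7}\leq1+m^{-3}.
\end{equation}

For an ordinary vertex $p$ and $\mb z\in\Z_\ell^b$, let $f_p(\mb z)=f(\mb z\mb N_{p^+})f(\mb z\mb N_{p^-})$.
We regard $f_p$ as a function of the $r$ coordinates $\mb z(B)$ with $B\ni p$.
Since $\ell$ is odd, these coordinates are determined by the pair $(\mb z\mb N_{p^+},\mb z\mb N_{p^-})$.
Thus~\eqref{eq.moment} gives $\|f_p\|_{32}\leq(1+m^{-3})^{1/16}$, where norms are taken with respect to counting measure.
By independence, the expected number of $\mb z\in\Z_\ell^b$ with $\mb z\bPhi=\mb 0$ is at most
\begin{equation*}
\sum_{\mb z\in\Z_\ell^b}\ \prod_{p\text{ ordinary}}f_p(\mb z)
\leq\prod_{p\text{ ordinary}}\|f_p\|_{32}
\leq(1+m^{-3})^{v/16}.
\end{equation*}
The first inequality is a form of Finner's inequality~\cite{Finner92}.
To verify it, sum over one coordinate at a time.
That coordinate occurs in $j\geq k-3\geq32$ factors.
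H\"older's inequality and the bound $\|\cdot\|_j\leq\|\cdot\|_{32}$ let us replace each of these factors by its $32$-norm in that coordinate.

Since $v<82m$, the expectation is at most $1+O(m^{-2})$, uniformly in $\ell$.
The zero vector contributes $1$, so a nonzero dependency exists with probability $O(m^{-2})$.
A union bound over the at most $\log_2m$ primes $\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counter} for $\F=\R$]
We first choose the parameters.
The prime factors of $g$ are $2$, $3$ and $7$, and none of them divides $\rho$.
For large $e$, (E3) therefore gives a prime $q\leq(2^eg\rho)^3$ with
\begin{equation*}
41q+31\equiv0\bmod2^eg,
\qquad
4q+3\equiv0\bmod\rho.
\end{equation*}
The first congruence implies $q\equiv1\bmod4$, and it forces $q\to\infty$ as $e\to\infty$.
Let $m=2(q+1)$, $r=4q+3$ and $v=41r+1=4(41q+31)$.
Then $g\mid v$ and $41\rho\mid v-1$, so Proposition~\ref{prop.design} applies.
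Also, $w=\frac v{42}$ is a multiple of $2^e$ and is $O(2^{3e})$, so (E2) lets us take $\mb E$ to be real.
Choose the $\mb S_\pi$ as in Lemma~\ref{lem.random}.
Then $\tU\mb K$ is a real flat ETF.

Let $\mb x=\mb z\bPhi$ be $\{\pm1\}$-valued.
Then $\mb z=\frac1{2mk}\mb x\bPhi^\T$ is rational; let $D$ be the least common denominator of its entries.
If an odd prime $\ell\mid m$ divided $D$, then $D\mb z$ would be a nonzero dependency among the rows of $\bPhi$ modulo $\ell$.
Thus the denominators in $\mb z$, and hence those in each $\mb y_\pi$, are coprime to $\frac m4$.
On the other hand, each entry of $m\mb y_\pi=(\mb y_\pi\mb H_\pi)\mb H_\pi^\T$ is a sum of $m$ signs, and so is even.
The denominators in $\mb y_\pi$ thus divide $\frac m2=2\cdot\frac m4$, and we conclude that $\mb y_\pi\in\frac12\Z^m$.
Being a unit vector, $\mb y_\pi$ has either one entry $\pm1$ or four entries $\pm\frac12$.

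We rule out the second possibility by a standard argument.
In that case, four signed rows $\mb h_1,\dotsc,\mb h_4$ of $\mb H_\pi$ have a $\{\pm2\}$-valued sum, so their entrywise product is $-\mb 1$.
Negate columns so that $\mb h_1=\mb 1$.
Then $\mb h_4$ is the negative of the entrywise product of $\mb h_2$ and $\mb h_3$.
So the span of the four rows contains the indicator of the $\frac m4$ positions where $\mb h_2$ and $\mb h_3$ both equal $1$.
A fifth row must sum to zero on these positions, which is impossible since $\frac m4$ is odd.

Thus every $\mb y_\pi$ is $\{0,\pm1\}$-valued.
By (L1), we have $\mb y_{p^+}(m)=\mb z(B(p,m,+))$.
By (L3), it follows that $\mb z(B)\in\{0,\pm1\}$ for every block $B$ through a pole.
This is the hypothesis of Lemma~\ref{lem.trap}.
\end{proof}

\subsection{The complex case}

Let $k=12$, and suppose $m$ is prime.
We take $\mb H_\pi=\mb D_\pi\mb F$, where $\mb F$ is the unnormalized discrete Fourier transform matrix of size $m$ and $\mb D_\pi$ is diagonal and unitary.
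A dimension count now takes the place of the probabilistic estimate.
It rests on the following lemma, whose proof is Haagerup's argument for the finiteness of cyclic $m$-roots~\cite{Haagerup08}.

\begin{lemma}
\label{lem.finite}
Let $m$ be prime and let $\mu_1,\dotsc,\mu_m\geq0$.
Up to unimodular scalar multiples, there are only finitely many $\mb y\in\C^m$ such that $\mb y\mb F$ is flat and $|\mb y(a)|^2=\mu_a$ for all $a$.
\end{lemma}

\begin{proof}
Scale $\mb y$ so that $(\mb y\mb F)(1)=1$.
Then $(\mb y,\overline{\mb y})$ lies in the complex algebraic set of all $(\mb y,\mb y')$ with
\begin{equation*}
(\mb y\mb F)(1)=1,\qquad
\mb y(a)\mb y'(a)=\mu_a,\qquad
(\mb y\mb F)(a)\,(\mb y'\overline{\mb F})(a)=1,\qquad a\in[m].
\end{equation*}
On this set, $\|\mb y\|$ and $\|\mb y'\|$ are at least $m^{-1/2}$.
If the set is infinite then it is unbounded, so $\|\mb y\|\|\mb y'\|\to\infty$ along some sequence in it.
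Along a subsequence, $\mb y/\|\mb y\|$ and $\mb y'/\|\mb y'\|$ converge to unit vectors $\mb u$ and $\mb u'$.
These have disjoint supports, as do $\mb u\mb F$ and $\mb u'\overline{\mb F}$.
The four supports thus have total size at most $2m$.
However, when $m$ is prime, the supports of a nonzero vector and its Fourier transform have total size at least $m+1$~\cite{Tao05}.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counter} for $\F=\C$]
The prime factors of $g$ are $2$ and $3$, and neither divides $\rho$.
By Dirichlet's theorem, infinitely many primes $m$ satisfy $11m\equiv5\bmod g$ and $2m\equiv1\bmod\rho$.
For large such $m$, Proposition~\ref{prop.design} applies with $r=2m-1$ and $v=11r+1=2(11m-5)$.
Let $\mb E$ be a Fourier matrix, and fix the phases at the poles arbitrarily.
At an ordinary vertex $p$, the scalars $\theta_{p,a,\epsilon}$ and the matrices $\mb D_{p^\pm}$ range over a torus $\Theta_p$.
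Let $\Theta$ be the product of these tori.
All sets below are semialgebraic, and we use the standard properties of their real dimension~\cite{BochnakCR98}.

Fix an ordinary vertex $p$ and a vector $\mb z$ that is nonzero on exactly $t\geq2$ of the blocks through $p$.
We claim that the set of parameters in $\Theta_p$ for which
\begin{equation}
\label{eq.local}
\mb y_{p^+}\mb D_{p^+}\mb F\quad\text{and}\quad\mb y_{p^-}\mb D_{p^-}\mb F\quad\text{are both flat}
\end{equation}
has codimension at least $\frac t2$.
Write $z_{a,\epsilon}=\mb z(B(p,a,\epsilon))$, so that
\begin{equation*}
\mb y_{p^\pm}(a)=\theta_{p,a,+}z_{a,+}\pm\theta_{p,a,-}z_{a,-}.
\end{equation*}
Let $A$ be the number of indices $a$ with $(z_{a,+},z_{a,-})\neq(0,0)$.
Then $t\leq2A$.

If $A=1$ then $t=2$, and~\eqref{eq.local} requires $|\mb y_{p^+}(a)|=|\mb y_{p^-}(a)|$ at the one such index.
This leaves two possible values of $\theta_{p,a,+}/\theta_{p,a,-}$, so the codimension is at least $1$.

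If $A\geq2$, stratify the scalars $\theta_{p,a,\epsilon}$ according to which of the $2A$ numbers $\mb y_{p^\pm}(a)$ at these indices vanish.
At most one vanishes for each $a$, and its vanishing determines $\theta_{p,a,+}/\theta_{p,a,-}$.
So a stratum on which $j$ of them vanish has codimension at least $j$.
Fix a point of this stratum.
By Lemma~\ref{lem.finite}, condition~\eqref{eq.local} confines the entries of $\mb D_{p^+}$ on the support of $\mb y_{p^+}$ to a set of dimension at most one, and likewise for $p^-$.
The two supports have total size $2A-j$.
The total codimension is therefore at least $j+(2A-j-2)\geq A\geq\frac t2$, which proves the claim.

Now let $\cT$ be a nonempty set of blocks such that no ordinary vertex lies in exactly one of them, and let $t_p$ be the number of them through $p$.
Consider the pairs consisting of a vector $\mb z$ with support $\cT$ and a point of $\Theta$, such that~\eqref{eq.local} holds at every ordinary $p$ with $t_p>0$.
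For fixed $\mb z$, these conditions involve distinct factors $\Theta_p$.
Every block has at least $k-3=9$ ordinary vertices, so the set of pairs has dimension at most
\begin{equation*}
2|\cT|+\dim\Theta-\tfrac12\sum_{p\text{ ordinary}}t_p
\leq2|\cT|+\dim\Theta-\tfrac92|\cT|<\dim\Theta.
\end{equation*}
Its projection to $\Theta$ thus has measure zero.
There are finitely many sets $\cT$, so we may choose the parameters outside all of these projections.

Let $\mb z\bPhi$ be flat.
By~\eqref{eq.unit}, we have $|\mb z(B)|\leq1$ for every block $B$.
Let $\cT=\{B:0<|\mb z(B)|<1\}$.
If an ordinary vertex lies in a block of $\cT$, then~\eqref{eq.unit} shows that it lies in at least two of them, and that $\mb z$ vanishes on its blocks outside $\cT$.
If $\cT$ were nonempty, the restriction of $\mb z$ to $\cT$ would therefore contradict our choice of parameters.
Thus $|\mb z(B)|\in\{0,1\}$ for all $B$, and the hypothesis of Lemma~\ref{lem.trap} holds.
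\end{proof}

The obstruction in Theorem~\ref{thm.counter} persists if extra rows are allowed, as in the higher-dimensional flat representations mentioned in~\cite{FJMP}.
Indeed, if a flat matrix over $\F$ with any number of rows had a Gram matrix proportional to $\bPhi^*\bPhi$, then its rows would span the row space of $\bPhi$.

Our counterexamples are very large, and their construction is not explicit.
We do not know the smallest size of a counterexample, nor whether our real counterexamples can be completed to complex Hadamard matrices.

\end{document}
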